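# Two-body color-singlet $\eta_c$ photoproduction at order $\alpha\alpha_s^4$ within the nonrelativistic QCD framework

Claude

*Autonomous unpublished manuscript*

**Abstract.** Direct color-singlet $\eta_c$ photoproduction has so far been computed only at order $\alpha\alpha_s^3$, where the meson recoils against two partons. We obtain in closed form the contribution at the next order in which it recoils against one parton. The gluon channel vanishes to all orders. The quark channel is a finite one-loop amplitude, which we express in dilogarithms and combine coherently with photon exchange. All order-$\alpha\alpha_s^3$ singlet channels are power suppressed at small recoil mass, so the new term is the leading direct singlet contribution there. At $z=1/2$ and $p_t=3$ GeV it is 57% of the Born color-octet cross section on a $u$ quark for the Sun–Zhang matrix elements, and exceeds that cross section for a more recent fit.

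## I. Introduction

The LHCb measurement of $\eta_c$ hadroproduction [1] is a demanding test of nonrelativistic QCD (NRQCD) [2], because heavy-quark spin symmetry ties the long-distance matrix elements (LDMEs) of the $\eta_c$ to those of the $J/\psi$ [3]. The available fits of the color-octet (CO) LDMEs still disagree. Separating them requires processes whose color-singlet (CS) background is small and well understood.

Hao, Yuan and Chao proposed $\eta_c$ photoproduction for this purpose, since charge conjugation forbids $\gamma g\to\eta_c g$ in the CS channel [4]. Zhang, Feng, Sang and Yan evaluated $\gamma g\to\eta_c gg$ numerically and found it far below the CO yield [5]. That process has since been automated [6] and extended to leptoproduction [7].

The most complete study is that of Feng and Qiao [8], which includes direct and resolved photons through order $\alpha\alpha_s^3$. It finds that resolved CS production dominates at small inelasticity $z$ at HERA and the EIC. The CO test therefore moves to large $z$, where direct photons dominate, and the low-energy EicC is especially discriminating. In all these calculations the direct CS contribution consists of tree-level $2\to3$ processes.

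One order higher, the singlet can be produced with the same two-body kinematics as the octets, through $\gamma q\to\eta_c q$. No cut on additional radiation suppresses this process, and it is fed by valence quarks. To our knowledge it has not been calculated. Graphs of the same topology occur in the one-loop corrections to CO production [8,9], where they enter through interference with a Born amplitude, and in $\eta_b\to J/\psi\gamma$ [10]. The photon-exchange (Primakoff) amplitude, with which it interferes, is well known; see, e.g., Ref. [11].

In this paper we calculate the two-body CS contribution analytically and compare it with the CS and CO channels already known. Section II derives the amplitudes. Section III gives the cross section, Eq. (21), and discusses its size. Section IV is a summary.

## II. Two-Body $\eta_c$ Photoproduction in the NRQCD Framework

### A. Kinematics and channels

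The $ep$ cross section is the $\gamma p$ cross section folded with the Weizsäcker–Williams flux, as in Ref. [5]. Let $W$ be the $\gamma p$ energy, $M=2m$ the $\eta_c$ mass, and $s_X$ the squared mass of the recoiling partons. The incoming parton has momentum fraction

$$x=x_{\min}+\frac{s_X}{(1-z)W^2},\qquad x_{\min}=\frac{p_t^2+(1-z)M^2}{z(1-z)W^2}.\tag{1}$$

A two-body process has $s_X=0$ and contributes

$$\frac{d\sigma_{\gamma p}}{dz\,dp_t^2}=\sum_i\frac{x_{\min}f_{i/p}(x_{\min})}{z(1-z)}\,\frac{d\hat\sigma_i}{d\hat t}.\tag{2}$$

We use the variables

$$b=\frac{\hat s}{M^2},\qquad c=\frac{\hat t}{M^2}=-(1-z)b,\qquad a=\frac{\hat u}{M^2}=1-zb,$$

so that $a+b+c=1$. A bar denotes the complement, $\bar a=1-a$. We work at leading order in the heavy-quark velocity, with massless light quarks.

For $\gamma g\to\eta_c g$, the only color invariant is the trace of the two gluon fields, which is $C$ even. The $\eta_c$ is also $C$ even and the photon is $C$ odd. This amplitude therefore vanishes to all orders.

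For $\gamma q\to\eta_c q$, color forbids single-gluon exchange, and the argument above removes graphs with the photon and two gluons on the charm line. At order $eg^4$ there remain three graphs, in which two gluons fuse into the $\eta_c$ and the photon attaches to the light quark. At order $e^3$ there is photon exchange. We keep both, because $\alpha$ and $\alpha_s^2/4\pi$ are comparable. Three-gluon (odderon) exchange [12] starts at two loops.

### B. The quark amplitude

We cross to $\eta_c(P)\to q(p_1)\bar q(p_2)\gamma(k)$ and set $M=1$. Then $a=s_{1k}$, $b=s_{2k}$ and $c=s_{12}$. Inside traces and spinor strings, a vector stands for its contraction with the Dirac matrices.

With $p=P/2$, the CS projection [13] replaces the pair by $\mathcal N(p+m)\gamma_5$ times the unit color matrix, where

$$\mathcal N^2=\frac{\langle\mathcal O_1\rangle}{2MN_c^2},\qquad \langle\mathcal O_1\rangle\equiv\langle\mathcal O^{\eta_c}({}^1S_0^{[1]})\rangle .$$

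Two vector bosons with momenta $l_1+l_2=P$ attach to the charm line in two orders. The sum is $E^{\mu\nu}/D$, with

$$E^{\mu\nu}={\rm Tr}[\gamma_5\,l_2\gamma^\nu l_1\gamma^\mu],\qquad D=(l_1-p)^2-m^2=-l_1\cdot l_2 .$$

The Feynman rules then give an amplitude diagonal in the quark color,

$$\mathcal M=-\mathcal Nee_q\Big[4\pi\alpha e_c^2N_c\,\mathcal A_0+\tfrac12\alpha_s^2C_F\,\mathcal A_1\Big],\tag{3}$$

$$\mathcal A_0=\frac{\langle1|\gamma_\mu|2]\,E^{\mu\nu}\varepsilon_\nu}{c\,D}\bigg|_{l_2=k},\qquad
\mathcal A_1=\int\frac{d^4l_1}{i\pi^2}\,\frac{E^{\mu\nu}\langle1|\Gamma_{\mu\nu}|2]}{l_1^2\,l_2^2\,D},$$

$$\Gamma_{\mu\nu}=\varepsilon S(p_1+k)\gamma_\mu S(r')\gamma_\nu+\gamma_\mu S(r)\varepsilon S(r')\gamma_\nu+\gamma_\mu S(r)\gamma_\nu S(-p_2-k)\varepsilon .$$

Here $S(l)=l/l^2$, $r=p_1-l_1$ and $r'=r+k=l_2-p_2$.

We use the spinors of Ref. [14], with $s_{ij}=\langle ij\rangle[ji]$ and $\gamma_5|2]=-|2]$. It suffices to treat the helicities $q^-\bar q^+\gamma^+$, for which we choose

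$$\varepsilon=\sqrt2\,\big(|k]\langle1|+|1\rangle[k|\big)/\langle1k\rangle .$$

The identity $\gamma_\mu E^{\mu\nu}\varepsilon_\nu=-2(k\varepsilon l_1-l_1\varepsilon k)\gamma_5$ gives

$$\mathcal A_0=\frac{\mathcal H}{c\,\bar c},\qquad \mathcal H=-4\sqrt2\,\langle12\rangle[2k]^2 .\tag{4}$$

For the loop, contracting two Levi-Civita tensors yields, for any vector $X$ and spinor $|\psi]$,

$$\langle1|\gamma_\mu X\gamma_\nu|\psi]\,E^{\mu\nu}=8\big(X\!\cdot l_1\,\langle1|l_2|\psi]-X\!\cdot l_2\,\langle1|l_1|\psi]\big).\tag{5}$$

The first graph vanishes because $\langle1|\varepsilon=0$. In the third, $|\psi]\propto P|1\rangle$, so Eq. (5) is proportional to $(r\cdot P)\langle1|l_1P|1\rangle$. Its denominators involve only $p_1$ and $P$, so it integrates to zero.

In the second graph, $X\cdot v=[k|r'vr|1\rangle/(\sqrt2\langle1k\rangle)$. Define $(D_0,D_1,D_2,D_3)=(l_1^2,r^2,r'^2,l_2^2)$. Then

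$$[k|r'l_1r|1\rangle=D_0\langle1|l_1|k],$$

$$[k|r'l_2r|1\rangle=-D_3\langle1|l_1|k]-D_2[k2]\langle21\rangle+[k2]\langle k1\rangle\langle2|l_2|k].$$

It follows that

$$\mathcal A_1=\frac{4\sqrt2}{\langle1k\rangle}\int\frac{d^4l_1}{i\pi^2}\,\frac{n}{D_0D_1D_2D_3D},$$

$$n=\langle1|l_1|k]\big(D_0\langle1|l_2|2]+D_3\langle1|l_1|2]\big)+[k2]\langle1|l_1|2]\big(D_2\langle21\rangle+\langle1k\rangle\langle2|l_2|k]\big).\tag{6}$$

Each of the four terms vanishes in every soft or collinear region where its denominators would produce a divergence. Each is also ultraviolet convergent. We can therefore stay in four dimensions.

### C. The loop integrals

Assign Feynman parameters $x_0,\dots,x_3,x_m$ to $D_0,\dots,D_3,D$. Put $y=x_3+x_m/2$ and $y'=x_0+x_m/2$, so that $U\equiv x_1+x_2+y+y'=1$. The combined denominator is $L^2-\Delta+i0$, where

$$l_1=L+x_1p_1+x_2(p_1+k)+yP,$$

$$\Delta=\Delta_0+\tfrac12x_m,\qquad \Delta_0=-yy'-ax_2y'-bx_1y .$$

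The $i0$ prescription thus amounts to $a\to a+i0$ and $b\to b+i0$.

Apart from their $L$-dependent parts, the strings in Eq. (6) become

$$\langle1|l_1|k]\to y\langle12\rangle[2k],\qquad \langle2|l_2|k]\to y'\langle21\rangle[1k],$$

$$\langle1|l_1|2]\to(x_2+y)\langle1k\rangle[k2],\qquad \langle1|l_2|2]\to(x_1+y')\langle1k\rangle[k2].$$

Only the last term of $n$ has an $L^2$ part, because $\langle11\rangle=0$. We obtain $\mathcal A_1=\mathcal H\,F(a,b)$, with

$$F=\int_{x_0=0}\frac{y(x_1+y')}{\Delta^2}+\int_{x_3=0}\frac{y(x_2+y)}{\Delta^2}+\int_{x_2=0}\frac{y}{\Delta^2}+\int\Big[\frac{2a(x_2+y)y'}{\Delta^3}+\frac1{\Delta^2}\Big].\tag{7}$$

At fixed $y$ and $y'$, the parameter $x_m$ runs from $0$ to $2w$, where $w=\min(y,y')$. We integrate over it and define $\Delta_1=\Delta_0+wU$. The remaining measure is $dx_1dx_2\,dy\,dy'\,\delta(1-U)$. The first two terms of Eq. (7) become integrals over $y>y'$ and $y<y'$ respectively, with $\Delta=\Delta_1$ and Jacobian 2.

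Integrating $\partial_{x_2}[2(x_2+y)/(U^2\Delta_j)]$ by parts gives, for $j=0,1$,

$$\int\Big[\frac2{\Delta_j}+\frac{2a(x_2+y)y'}{\Delta_j^2}\Big]+\int_{x_2=0}\frac{2y}{\Delta_j}=4\int\frac{x_2+y}{\Delta_j}+2\delta_{j1}\int\frac{(x_2+y)w}{\Delta_1^2}.$$

The last two terms of Eq. (7) are the $j=0$ left-hand side minus the $j=1$ one. Hence

$$F=4\int(x_2+y)\Big(\frac1{\Delta_0}-\frac1{\Delta_1}\Big)+2\int_{y>y'}\frac{yx_1-y'x_2}{\Delta_1^2}.\tag{8}$$

In the $\Delta_0$ term, set $(y,x_2,y',x_1)=(\lambda\xi,\lambda\bar\xi,\bar\lambda\zeta,\bar\lambda\bar\zeta)$. It becomes $-2$ times the six-dimensional one-mass box [15],

$$\int_0^1\!\!\int_0^1\frac{d\xi\,d\zeta}{a\zeta+b\xi+c\xi\zeta}=\frac Rc,\qquad R={\rm Li}_2(\bar a)+{\rm Li}_2(\bar b)+\ln a\ln b-\frac{\pi^2}6 .\tag{9}$$

For the other terms, define

$$J(a,b)=\int_{y<y'}\frac1{\Delta_1},\qquad K(a,b)=\int_{y<y'}\frac{x_2+y}{\Delta_1}.$$

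The symmetry $(a,x_1,y)\leftrightarrow(b,x_2,y')$ turns Eq. (8) into

$$F=-\frac{2R}c-4K(a,b)+4K(b,a)-4J(b,a)+2(\partial_b-\partial_a)J(b,a).\tag{10}$$

We evaluate $J$ and $K$ for $a,b<0$. With $x_0=y'-y$, the region $y<y'$ has

$$\Delta_1=y^2+\bar bx_1y+\bar ax_2y-ax_0x_2,\qquad U=x_0+x_1+x_2+2y .$$

**The integral $J$.** The substitution $(y,x_2)=\lambda(\xi,\bar\xi)/(1+\xi)$ gives

$$J=\int_0^1\frac{d\xi}{1+\xi}\int\frac{d\lambda\,dx_1dx_0\,\delta(1-\lambda-x_1-x_0)}{\lambda A+x_1B+x_0C},$$

where $A=\xi(\bar a+a\xi)/(1+\xi)$, $B=\xi\bar b$ and $C=-a\bar\xi$. The inner integral is the second divided difference of $t\ln t$ at $A,B,C$. Partial fractions in $\xi$ yield

$$J=\frac{T(a)}{\bar ab}+\frac{\bar b\,V(a,b)}{bc},\tag{11}$$

$$T=\bar a\int_0^1d\xi\,\frac{\ln(A/C)}{a+\bar a\xi},\qquad V=c\int_0^1d\xi\Big[\frac{\ln(A/B)}{b-a-c\xi}+\frac{\ln(C/B)}{a+c\xi}\Big].$$

In $T$ we integrate over $v=a+\bar a\xi$. In each term of $V$ we integrate over the argument $\rho$ of the logarithm. This gives

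$$T=\int_a^1\frac{dv}v\ln\frac{(1-v/a)\,[1+av/(1-2a)]}{(1-v)\,[1+v/(1-2a)]},$$

$$V=-\Big(\int_{\bar a/\bar b}^{1/(2\bar b)}+\int_0^\infty\Big)\ln\rho\;d\ln\frac{1-\rho}{\rho\bar b-a}.$$

With $\ell_a=\ln2\bar a$ and $\ell_b=\ln2\bar b$, their differentials are

$$dT=[\ln(-a)-2\ln\bar a]\,d\ln a+\ell_a\,d\ln(1-2a),$$

$$dV=\ell_b\,d\ln(1-2b)-\ell_a\,d\ln(1-2a)+(\ell_a-\ell_b)\,d\ln(a-b)+\ln\frac{\bar a\bar b}{-a}\,d\ln\frac a{\bar b}.\tag{12}$$

Two conditions fix the constants. As $a\to0^-$, $T\to\frac12\ln^2(-a)+5\pi^2/12$. Finiteness of $J$ at $b=0$ requires $V(a,0)=-T(a)$. Therefore

$$T(a)=\tfrac12\ln^2(-a)+2{\rm Li}_2(a)-{\rm Li}_2(2a-1)+\frac{\pi^2}3,\tag{13}$$

$$\begin{aligned}V(a,b)={}&{\rm Li}_2(2a-1)-{\rm Li}_2(2b-1)-{\rm Li}_2(1-\bar a/\bar b)-{\rm Li}_2(a)\\&-\tfrac12[\ln(-a)-\ln\bar b]^2-\tfrac12\ln^2\bar b-\frac{5\pi^2}{12}.\end{aligned}\tag{14}$$

**The integral $K$.** The operator

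$$\mathcal D=-(a+b)\partial_{x_0}+\bar a\,\partial_{x_1}-\bar b\,\partial_{x_2}+a\,\partial_y$$

satisfies $\mathcal DU=0$ and $\mathcal D\Delta_1=a[\bar bU+2b(x_2+y)]$. Integrating $\mathcal D\ln\Delta_1$ gives

$$a(\bar bJ+2bK)=(a+b)I_0-\bar aI_1+\bar bI_2-aI_y ,$$

where $I_i$ is the integral of $\ln\Delta_1$ over the face on which the indicated variable vanishes. On three faces $\Delta_1$ is a product of linear forms, and

$$I_y=\tfrac12\ln(-a)-\tfrac32,\qquad I_2=-\tfrac34-\tfrac12\ln2+\frac{\bar b\,\ell_b}{2(1-2b)},$$

$$I_0=-\tfrac34-\tfrac12\ln2+\frac1{2(a-b)}\Big[\frac{\bar b^2\ell_b}{1-2b}-\frac{\bar a^2\ell_a}{1-2a}\Big].$$

On the face $x_1=0$, $\Delta_1$ is stationary at

$$(x_0,x_2,y)_*=(1-2a-a^2,\,-2a,\,a+a^2)/\bar a^2,$$

where it equals $a^2/\bar a^2$. The integral of $1/\Delta_1$ over this face is $T/\bar a$. The integrals of $\ln\Delta_1$ over its edges $x_0=0$, $x_2=0$ and $y=0$ are, respectively,

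$$\frac{\bar a\ell_a}{1-2a}-1-\ln2,\qquad -1-\ln2,\qquad \ln(-a)-2 .$$

The divergence theorem applied to $(x-x_*)\ln\Delta_1$ then gives

$$I_1=-\frac34+\frac{a^2T}{\bar a^3}+\frac{a(1+a)\ln(-a)-(1-4a-a^2)\ln2}{2\bar a^2}+\frac{(1-2a-a^2)\ell_a}{2\bar a(1-2a)} .$$

Adding the four faces, we find

$$\bar bJ+2bK=-\frac{aT}{\bar a^2}-\frac{\ln(-4a)}{\bar a}+\frac1{a-b}\Big[\frac{\bar b^2\ell_b}{1-2b}-\frac{(1-2a+ab)\ell_a}{1-2a}\Big].\tag{15}$$

**The form factor.** By Eqs. (11), (12) and (15), $T(b)$ and $\ln(-b)$ cancel among the last three terms of Eq. (10). Those terms sum to

$$\frac{2V(b,a)}c+\frac2{b(a-b)}\Big[\frac{(1-2a+2b-ab)\ell_a}{1-2a}-\frac{(1-b^2)\ell_b}{1-2b}\Big].$$

Including the first two terms, we arrive at

$$\boxed{\begin{aligned}F(a,b)={}&\frac2c\Big[V(b,a)+\frac{\bar b^2}{b^2}V(a,b)-R\Big]+\frac{2(\bar a\bar b+ab)}{\bar a^2b^2}\,T(a)\\&+\frac{2\ln(-4a)}{\bar ab}+\frac4{b(a-b)}\Big[\frac{(1-2a+b)\ell_a}{1-2a}-\frac{\bar b\,\ell_b}{1-2b}\Big].\end{aligned}}\tag{16}$$

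The parameter integrals and their closed forms, taken on principal branches, are analytic for ${\rm Im}\,a>0$ and ${\rm Im}\,b>0$. Equation (16) therefore holds in the production region with $a+i0$ and $b+i0$.

The result passes several checks. The apparent poles at $a=b$, $a=1$ and $c=0$ cancel, as does the double pole at $b=0$. The remaining simple pole at $b=0$ is compensated by $|\mathcal H|\propto|b|$.

Unitarity tests the sign and normalization relative to $\mathcal A_0$. The cut in $a$ must equal the phase-space integral of the tree amplitudes for $\eta_c\to q\bar qg$ and $qg\to q\gamma$. The first of these has the form of Eq. (4), and we split its denominator as $1/s+1/(1-s)$, with $s$ the squared $q\bar q$ mass. The first part contributes $(2/c)\ln(\bar a/b)$ to $-{\rm Im}F/\pi$, which is exactly the corresponding term of Eq. (16). We compared the second part at $c\to0$ through first order in $b$. Both sides give $\frac23(1+b/2)$.

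### D. The three-body channels at small recoil mass

We now show that none of the order-$\alpha\alpha_s^3$ channels contains a two-body term.

In $\gamma g\to\eta_c gg$, charge conjugation leaves only the symmetric color tensor, so

$$\mathcal M=\mathcal Nee_cg^3\,\tfrac14d^{a_1a_2a_3}\,\mathcal T .$$

Here $\mathcal T$ is the amplitude familiar from four-photon decay of parapositronium [16]. The second-order formalism [17] gives it in a convenient form. In that formalism the propagators are scalar and the vertices are $2l\cdot\varepsilon_i-k_i\varepsilon_i$ and $2\varepsilon_{ij}\equiv2\varepsilon_i\cdot\varepsilon_j$. The singlet projection becomes the trace over one $2\times2$ chiral block. In this block the spin vertex $k_i\varepsilon_i$ vanishes for positive helicity and is traceless for negative helicity.

In the gauge $p\cdot\varepsilon_i=0$, the scalar one-boson vertex vanishes at both ends of the charm line. With at most one negative helicity, only graphs with two contact vertices survive. Up to an overall sign,

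$$\mathcal T=16\Big[\frac{\varepsilon_{12}\varepsilon_{34}}{D_{12}}+\frac{\varepsilon_{13}\varepsilon_{24}}{D_{13}}+\frac{\varepsilon_{14}\varepsilon_{23}}{D_{14}}\Big],\qquad D_{ij}=(p-k_i-k_j)^2-m^2 .\tag{17}$$

For helicities $({+}{+}{-}{-})$ there are ten more graphs, which contain both spin vertices. The trace of those two vertices is $-8(p\cdot k_3)(p\cdot k_4)\varepsilon_{34}/m^2$. The ten graphs add

$$\frac{8\varepsilon_{34}}{m^2}\Big[\varepsilon_{12}\Big(2-\frac{s_{34}}{D_{12}}\Big)+\frac{2(k_3\!\cdot\!\varepsilon_1)(k_4\!\cdot\!\varepsilon_2)}{D_{13}}+\frac{2(k_3\!\cdot\!\varepsilon_2)(k_4\!\cdot\!\varepsilon_1)}{D_{14}}\Big].\tag{18}$$

Let 1 and 2 be the incoming photon and gluon. Then $D_{12}=(\hat s+s_X-M^2)/2>0$ and $D_{13},D_{14}\le-M^2/2$. The $\varepsilon_i$ are unit vectors in the $\eta_c$ rest frame. Hence $\mathcal T$ is bounded at fixed $\hat s$, and the limit $s_X\to0$ can be taken under the phase-space integral.

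In that limit the final gluons are collinear, with momentum fractions $\xi$ and $\bar\xi$. With $M=1$ and $d_\xi=1-\xi a-\bar\xi c$, we have

$$-2(D_{12},D_{13},D_{14})=(\bar b,d_\xi,d_{\bar\xi}).$$

For helicities $h_i=\pm1$, the polarization products are $-\varepsilon_{ij}=(1-h_ih_j\cos\theta_{ij})/2$. For $ij=12,13,23$, the rest-frame angles satisfy

$$\sin^2\frac{\theta_{ij}}2=\frac b{\bar a\bar c},\quad\frac a{\bar b\bar c},\quad\frac c{\bar a\bar b}.$$

For $h_1=h_3$ we also need $(k_2\cdot\varepsilon_3)(k_4\cdot\varepsilon_1)=-\bar\xi abc/(2\bar b\bar c)$.

Equations (17) and (18) then give $\mathcal T=\pm32\,t_h/(\bar a\bar c\bar b^2)$. With $\tau=1/d_\xi+1/d_{\bar\xi}$,

$$\begin{aligned}&t_{++++}=ac\tau,\qquad t_{--++}=ab^2c\tau,\qquad t_{+-++}=a^2b\tau,\qquad t_{-+++}=bc^2\tau,\\&t_{+++-}=b\big(\bar b+a^2/d_\xi+c^2/d_{\bar\xi}\big),\qquad t_{+-+-}=ac\,(\xi^2a^2-\bar\xi^2c^2)\,\tau .\end{aligned}\tag{19}$$

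Two more amplitudes follow from the last two by $\xi\leftrightarrow\bar\xi$, and parity supplies the other eight. The color sum is $5/6$, the averaging and symmetry factor is $1/64$, and the phase space is $ds_X\,d\hat t\,d\xi/(128\pi^3\hat s)$. Thus

$$\frac{d\hat\sigma_{\gamma g\to\eta_cgg}}{d\hat t\,ds_X}\bigg|_{s_X\to0}=\frac{40\pi\alpha\alpha_s^3e_c^2\langle\mathcal O_1\rangle}{27M^5\hat s^2\,\bar a^2\bar c^2\bar b^4}\int_0^1d\xi\sum_{h=1}^8t_h^2 .\tag{20}$$

In $\gamma q\to\eta_cqg$ and $\gamma g\to\eta_cq\bar q$, the photon attaches to the light quark. The vertex $E^{\mu\nu}/D$ is bounded when the real gluon becomes soft, and the virtual gluon stays off shell for $p_t>0$. The only singularity is the collinear splitting $\gamma\to q\bar q$. After it is absorbed into the photon structure, at most a logarithm of $s_X$ remains. The last channel, $\gamma g\to\eta_cc\bar c$, requires $s_X\ge4m^2$.

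The entire order-$\alpha\alpha_s^3$ direct CS cross section with $s_X<\Lambda^2$ is therefore $O(\Lambda^2\ln\Lambda^2)$ as $\Lambda\to0$.

## III. Results and Phenomenological Analysis

Charge conjugation gives the helicities $q^+\bar q^-\gamma^+$ by exchanging $a\leftrightarrow b$, and parity gives the remaining configurations. Restoring $M$, we have $|\mathcal H|^2=32|c|b^2/M^2$. The complete lowest-order two-body CS cross section, for a quark or an antiquark, is then

$$\boxed{\begin{aligned}\frac{d\hat\sigma_{\rm CS}}{d\hat t}&=\frac{2\alpha e_q^2\langle\mathcal O_1\rangle\,|c|}{9M^3\hat s^2}\Big[b^2|G(a,b)|^2+a^2|G(b,a)|^2\Big],\\ G(a,b)&=\frac{16\pi\alpha}{3c(1-c)}+\frac23\alpha_s^2F(a,b).\end{aligned}}\tag{21}$$

It contains terms of order $\alpha\alpha_s^4$, $\alpha^2\alpha_s^2$ and $\alpha^3$. The last is the usual Primakoff cross section with form factor $1/(1-c)$.

Real radiation can produce terms as singular as $\delta(s_X)$ or $1/s_X$ only through soft or collinear emission. By the standard factorization of these limits [18], such terms multiply the squared two-body amplitude, so in QCD they start at order $\alpha\alpha_s^5$. Given this factorization, Eq. (21) contains the full coefficient of $\delta(s_X)$ at order $\alpha\alpha_s^4$.

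This changes the fixed-order picture of Refs. [5,8]. As the allowed recoil mass shrinks, the direct CS cross section computed there tends to zero, whereas Eq. (21) stays finite, like the Born CO terms. The same happens without any cut when $x_{\min}\to1$, since Eq. (1) implies $s_X\le(1-z)(1-x_{\min})W^2$.

For $p_t\gg M$ at fixed $z$, Eq. (16) gives

$$F=\frac{4\ln2}{ab}\ln\frac{p_t^2}{M^2}+O(M^4/p_t^4).$$

The loop term in $d\hat\sigma/d\hat t$ thus falls as $\ln^2(p_t^2/M^2)/p_t^6$. Since $ab<0$ and $c<0$, it interferes constructively with photon exchange in this limit.

The Born CO cross section in the same channel [19] reads, in our variables,

$$\frac{d\hat\sigma_{\rm CO}}{d\hat t}=\frac{8\pi^2\alpha\alpha_s^2}{9M^3\hat s^2}\Big[\frac{6e_c^2(a^2+b^2)}{|c|(1-c)^2}\langle\mathcal O({}^1S_0^{[8]})\rangle+\frac{e_q^2(a^2+b^2+2c)}{-ab}\langle\mathcal O({}^3S_1^{[8]})\rangle\Big].\tag{22}$$

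To illustrate the sizes, we evaluate these formulas at one point. We take $m=1.5$ GeV, $\alpha=1/137$ and $\langle\mathcal O_1\rangle=0.387\ {\rm GeV}^3$, as in Refs. [5,8], and fix $\alpha_s=0.25$. The point is $z=1/2$ and $p_t=3$ GeV, so that $(a,b,c)=(-2,6,-3)$. For the EicC range $W\le15$ GeV used in Ref. [8], it has $x_{\min}\ge0.24$, which is in the valence region.

Equation (16) gives

$$F(-2,6)=-0.562-0.204\,i,\qquad F(6,-2)=-0.486+0.027\,i .$$

For a $u$ quark, $d\hat\sigma_{\rm CS}/d\hat t=0.19\ {\rm pb/GeV^2}$. The squared loop supplies 51% of this value, the interference 40%, and photon exchange alone 9%. Table I compares it with Eq. (22).

**Table I.** Ratio of the two-body CS cross section to the Born CO cross section for $\gamma u\to\eta_cu$ at $z=1/2$ and $p_t=3$ GeV. The LDMEs, in $10^{-2}\ {\rm GeV}^3$, are the central values tabulated in Refs. [5,8].

| LDME set | ${}^1S_0^{[8]}$ | ${}^3S_1^{[8]}$ | CS/CO |
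|---|---|---|---|
| Butenschoen–Kniehl | 0.056 | 3.04 | 0.25 |
| Chao *et al.* | 0.10 | 8.9 | 0.09 |
| Sun–Zhang | 0.36 | 0.74 | 0.57 |
| Bodwin *et al.* | −0.238 | 11.0 | 0.07 |
| Feng *et al.* | 0.059 | 5.66 | 0.14 |
| Brambilla–Butenschoen–Wang | 0.35 | 0.068 | 1.14 |
| Brambilla–Chung–Vairo–Wang | 0.553 | −3.47 | −0.31 |

The last ratio is negative because Eq. (22) is negative for that set. For the two sets with a small ${}^3S_1^{[8]}$ LDME, the singlet is comparable to the octets in the quark channel. It depends on no fitted CO parameter, so it can be subtracted when these LDMEs are extracted.

At the same point, Eq. (20) equals $0.44/M^2$ times the $u$-quark value of Eq. (21). For a small recoil window $s_X<\Lambda^2$, the CS process of Ref. [5] and the new term are therefore in the ratio

$$\frac{\sigma_{\gamma g\to\eta_cgg}}{\sigma_{\text{two-body}}}\simeq0.44\,\frac{\Lambda^2}{M^2}\,\frac{f_g}{f_u+f_{\bar u}+\frac14(f_d+f_{\bar d}+f_s+f_{\bar s})}.\tag{23}$$

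These are parton-level comparisons. We have not folded them with parton densities, and the loop term carries the scale uncertainty of a lowest-order result proportional to $\alpha_s^4$. At small $x$ the gluon density is much larger than the quark densities, so our result does not challenge CO dominance of direct production at HERA. We have also not computed the order-$\alpha\alpha_s^4$ terms with $s_X>0$, which a complete next-to-leading-order CS prediction would require.

## IV. Summary

We have calculated the two-body CS contribution to direct $\eta_c$ photoproduction at order $\alpha\alpha_s^4$, one order beyond existing calculations, together with its interference with photon exchange. The gluon channel vanishes to all orders, and the quark channel is given in closed form by Eqs. (16) and (21).

The CS channels known previously are power suppressed at small recoil mass, and Eq. (20) gives the coefficient for $\gamma g\to\eta_cgg$. The new term is therefore the leading direct CS contribution in that region and near hadronic threshold. It can be as large as the CO contribution in the quark channel, and should be included in tests of the CO mechanism at low-energy $ep$ colliders.
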